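\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thrm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\def\obs{{\flushleft\bf Remark. }}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\M{\mathbf{M}}
\def\T{\mathcal{T}}
\def\N{\mathcal{N}}
\def\G{\mathcal{G}}
\def\g{\mathfrak{g}}
\def\p{\mathfrak{p}}
\def\nb{\nabla}
\def\ve{\varepsilon}
\def\gr{\mathrm{gr}}

\begin{document}
\title[Compact curves and conformal flatness]{Compact curves and the flatness of holomorphic conformal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS classification: 53C18, 53C56, 32L10, 14H60.}

\begin{abstract}
A holomorphic conformal manifold that contains a rational curve is known to be conformally flat. We replace the rational curve by a compact curve $C$ of any genus $g$, with no compactness or K\"ahler assumption on the manifold. In dimensions 3 and 4, flatness follows from $K\cdot C<0$, and this condition is optimal. In dimension $n$ it follows from $K\cdot C<-n(n-1)(g-1)$, for $g\ge1$. The order of this bound is correct: in every dimension $n\ge10$ we construct non-flat manifolds containing curves of negative canonical degree, asymptotic to $-n^2g/4$.
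\end{abstract}

\maketitle

\section{Introduction}
Holomorphic conformal structures are locally as abundant as analytic Riemannian metrics, yet one compact curve may be enough to force their curvature to vanish. Ye \cite{ye} showed this for a rational null-geodesic in a projective manifold. Belgun \cite{b1} dropped all global hypotheses for 3-manifolds and self-dual 4-manifolds, and then in every dimension \cite{b2}. The strongest result we know in this direction is due to Biswas and McKay \cite[Theorem 4 and its corollaries]{bm}: a connected conformal manifold of dimension $n\ge3$ containing {\it any} rational curve is flat.

These results rely on the simple connectivity of the curve, which trivializes every bundle with connection on it. We ask what remains of them in positive genus. A rational curve in a conformal manifold always has negative degree against the canonical bundle $K$, so $K\cdot C<0$ is the natural hypothesis. On a projective manifold it brings nothing new, since Mori's theorem \cite{mori} then supplies a rational curve (see \cite{jr}, \cite{mk} for the projective classification). In general there is no such reduction. For instance, a tubular neighborhood of a smooth curve of positive genus in a K\"ahler manifold contains no rational curve.

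\medskip
Our main result (Theorem \ref{low}) concerns the dimensions studied in \cite{b1}: {\it a connected conformal 3- or 4-manifold containing a compact curve $C$ with $K\cdot C<0$ is conformally flat.} The curve may be singular and of any genus, it need not be null or geodesic, and self-duality is not assumed. The conclusion fails for $K\cdot C=0$, even for an elliptic null-geodesic in a self-dual manifold.

In any dimension $n\ge3$, we prove flatness when $C$ has genus $g\ge1$ and
$$K\cdot C<-n(n-1)(g-1),$$
and also when the tangent bundle of the manifold is ample on $C$ (Theorem \ref{all}). The case $g=1$ already contains the theorems on rational curves quoted above (Corollary \ref{rat}).

One might expect $K\cdot C<0$ to suffice in all dimensions. It does not. For every $n\ge10$ and $g\ge5$ we construct a non-flat conformal $n$-manifold containing a smooth curve of genus $g$ with $K\cdot C<0$ (Theorem \ref{ex}). As $n$ and $g$ grow, these degrees are asymptotic to one quarter of the above bound. We do not determine the best constant, nor whether $K\cdot C<0$ suffices for $5\le n\le9$.

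\medskip
As in \cite{bm}, which builds on Hwang and Mok \cite{hm}, we study all the derivatives of the curvature along the curve. In positive genus the tractor bundle may be unstable on $C$, and negativity alone no longer makes these derivatives vanish. We iterate Thomas's operator to show that, on a non-flat manifold, the canonical null line must lie in a very special position with respect to the Harder--Narasimhan filtration. We then bound, exclude or realize this position.

The paper is organized as follows. Section \ref{s2} collects the facts we need on tractors and on bundles over curves. Section \ref{s3} treats arbitrary dimension, and Section \ref{s4} dimensions 3 and 4. The examples are in Section \ref{s5}.

\section{Preliminaries}\label{s2}
Unless otherwise stated, bundles, sections and connections are holomorphic. Throughout, $\M$ is a connected complex manifold of dimension $n\ge3$. A {\it curve} in $\M$ is a non-constant map $f:C\to\M$ from a compact connected Riemann surface of genus $g$, and $K\cdot C:=\deg f^*K_\M$.

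\subsection{Conformal manifolds and tractors}
A conformal structure is a non-degenerate section $c$ of $S^2T^*\M\otimes L^2$, where $L^2$ is a line bundle; thus $L^{2n}\simeq K_\M^{-2}$. The following constructions \cite{beg}, \cite{cs} are given by local formulas, which hold in the holomorphic setting.

The {\it tractor bundle} $\T$ has rank $n+2$. It carries a non-degenerate symmetric form $\langle\,,\rangle$, a compatible connection $\nb$, and a null line subbundle $L^{-1}$, whose inclusion is a section $X$ of $\T\otimes L$. Put $V:=X^\perp/L^{-1}$. The second fundamental form of $L^{-1}$ identifies $T\M$ with $V\otimes L$. The bundles $L$ and $\T$ may exist only locally, up to a common sign, but $\T^{\otimes p}\otimes L^w$ is globally defined when $p+w$ is even. We call $w$ the {\it weight} of its sections.

The curvature $\kappa$ of $\nb$ is a section of $\Lambda^2T^*\M\otimes\Lambda^2\T$. It vanishes iff $c$ is flat, that is, iff the Weyl tensor ($n\ge4$) or the Cotton--York tensor ($n=3$) vanishes. The exterior product with $X$ embeds $\Lambda^2T^*\M=\Lambda^2V\otimes L^{-2}$ in $\Lambda^3\T\otimes L^{-1}$. Hence $\kappa$ is a tractor field of weight $-1$.

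We use two invariant operators. {\it Thomas's operator} $D$ maps sections of $\T^{\otimes p}\otimes L^w$ to sections of $\T^{\otimes(p+1)}\otimes L^{w-1}$. Contracting the new index with $X$ gives
\begin{equation}\label{XD}
X\cdot Ds=w(n+2w-2)\,s.
\end{equation}

For the second operator, let $\G\to\M$ be the Cartan bundle. Its points are the frames of $\T$, up to sign, with a fixed standard Gram matrix and with first vector in $L^{-1}$. The connection matrix of $\nb$ is a parallelism of $\G$ with values in $\g=\mathfrak{so}(n+2,\C)$. Each $\xi\in\g$ thus defines a vector field $\xi^\#$, which is vertical when $\xi$ lies in the stabilizer $\p$ of the first basis line. We have
\begin{equation}\label{comm}
[\xi^\#,\eta^\#]=[\xi,\eta]^\#-\kappa(\xi,\eta)^\#,\qquad \kappa(\p,\cdot)=0.
\end{equation}
Sections of associated bundles are equivariant functions on $\G$, and the {\it fundamental derivative} is $\mathbb{D}s(\xi):=\xi^\#s$. It adds a factor $\Lambda^2\T\simeq(\Lambda^2\T)^*$ and preserves the weight. If all $\mathbb{D}^ks$, $k\ge0$, vanish at one point, then $s=0$ by analyticity.

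\subsection{Vector bundles on a curve}
For a bundle $E$ on $C$, let $E^{\ge\mu}$ and $E^{>\mu}$ be the terms of its Harder--Narasimhan filtration, so that $\gr_\mu E=E^{\ge\mu}/E^{>\mu}$ is zero or semistable of slope $\mu$. We count the slopes of $E$ with multiplicity. We use the following standard facts (see \cite[\S6.4]{laz}).
\begin{itemize}
\item Homomorphisms preserve the filtrations, and the filtrations are compatible with tensor products and duals. In particular $(E^{\ge\mu})^\perp=E^{>-\mu}$ if $E$ is orthogonal.
\item A non-zero map from a line bundle of degree $\mu$ to a semistable bundle of slope $\mu$ vanishes nowhere, and its cokernel is semistable of slope $\mu$.
\item $E$ is ample iff all its slopes are positive.
\end{itemize}
A bundle with a connection has degree 0. Conversely, by Weil's theorem, an indecomposable bundle of degree 0 admits a connection \cite{at}.

\begin{lem}\label{gap}
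If $g\ge1$ and $E$ has a connection, then consecutive slopes of $E$ differ by at most $2g-2$.
\end{lem}
\begin{proof}
If the gap below $\mu$ were larger, the second fundamental form $E^{\ge\mu}\to(E/E^{\ge\mu})\otimes K_C$ would vanish. Then $E^{\ge\mu}$, which has positive degree, would inherit a connection.
\end{proof}

\begin{lem}\label{frame}
Let $E$ be an orthogonal bundle of rank $n+2$, with any filtration by subbundles such that $(E^{\ge\mu})^\perp=E^{>-\mu}$. Let $\ell\subset E^{\ge-a}$, $a>0$, be a null line subbundle which meets $E^{>-a}$ trivially at each point. Then $E$ has local frames $e_0,e_1,\dots,e_n,e_\infty$ which split the filtration and whose constant Gram matrix pairs only opposite levels. Moreover $e_0$ spans $\ell$, $\langle e_0,e_\infty\rangle=1$, and $e_1,\dots,e_n$ are orthogonal to $e_0$ and $e_\infty$.
\end{lem}
\begin{proof}
Choose $e_\infty$ in the isotropic bundle $E^{\ge a}$ with $\langle e_0,e_\infty\rangle=1$. The orthogonal projection on the plane spanned by $e_0,e_\infty$ preserves the filtration. The complement of this plane therefore inherits a self-dual filtration, which we split locally.
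\end{proof}

\section{Compact curves and conformal flatness}\label{s3}

\begin{thrm}\label{all}
Let $f:C\to\M$ be a curve of genus $g$ in a connected conformal $n$-manifold, $n\ge3$. The conformal structure is flat in each of the following cases:

(i) $g\ge1$ and $K\cdot C<-n(n-1)(g-1)$;

(ii) $f^*T\M$ is ample.
\end{thrm}

{\noindent\bf Conventions.} If $g=0$, we replace $C$ by an elliptic double cover. Passing to an unramified double cover multiplies both $K\cdot C$ and $g-1$ by 2, so we may also suppose that $f^*L^{-2}$ has a square root $\ell$. We put $E:=f^*(\T\otimes L)\otimes\ell$. This is the pull-back of $\T$: an orthogonal bundle with a connection, containing the null line $\ell=f^*L^{-1}$. We set
$$d:=-\deg\ell=-\tfrac1n\,K\cdot C.$$
Necessarily $\ell\subset E^{\ge-d}$. The main point is that this inclusion cannot be improved on a non-flat manifold.

\begin{prop}\label{thomas}
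If $\ell\subset E^{>-d}$, then $c$ is flat.
\end{prop}
\begin{proof}
Choose $\mu>-d$ with $\ell\subset E^{\ge\mu}$. We claim that every section $s$ of $\T^{\otimes p}\otimes L^w$ with $w<0$ vanishes along $f$. Replacing $s$ by a tensor power, we may suppose that $n+2w-2<0$. By (\ref{XD}), the contraction of $D^Ns$ with $X^{\otimes N}$ is then a non-zero multiple of $s$, for every $N$.

Along $f$, the field $D^Ns$ is a homomorphism from a line bundle of degree $(N-w)d$ to $E^{\otimes(p+N)}$. Its image lies in $(E^{\otimes(p+N)})^{\ge(N-w)d}$. As $\ell^N\subset(E^{\otimes N})^{\ge N\mu}$, it follows that $f^*s$ takes its values in
$$(E^{\otimes p})^{\ge N(d+\mu)-wd}.$$
This bundle is zero for large $N$, which proves the claim.

The fields $\mathbb{D}^k\kappa$ all have weight $-1$. They therefore vanish along $f$, and $\kappa=0$.
\end{proof}

Let $T^+:=(f^*T\M)^{>0}$, and let $r$ be the rank of $f^*T\M/T^+$.

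\begin{lem}\label{split}
Suppose that $d>0$ and that $c$ is not flat. Then:

(i) $\ell$ meets $E^{>-d}$ trivially at each point;

(ii) the slopes of $f^*V$ are those of $E$, with one $d$ and one $-d$ removed;

(iii) $df$ does not take all its values in $T^+$, and $1\le r\le n/2$.
\end{lem}
\begin{proof}
By Proposition \ref{thomas}, the map $\ell\to\gr_{-d}E$ is non-zero, so it vanishes nowhere. This is (i). Dually, $\gr_dE\to\ell^{-1}$ is onto. The images of the $E^{\ge\mu}\cap\ell^\perp$ thus filter $f^*V$, with quotients $\gr_{-d}E/\ell$, $\ker(\gr_dE\to\ell^{-1})$, and $\gr_\mu E$ for $\mu\ne\pm d$. These are semistable of the expected slopes, whence (ii).

In particular $T^+\otimes\ell=(f^*V)^{>-d}$ has preimage $\ell\oplus H$ in $\ell^\perp$, where
$$H:=E^{>-d}\cap\ell^\perp.$$
If $df$ took its values in $T^+$, then $\nb$ would map $\ell$ into $(\ell\oplus H)\otimes K_C$. Projecting along $H$, we would get a connection on $\ell$, although $d\neq0$. Hence $r\ge1$. Finally, $r$ is the number of slopes of $f^*V$ that are $\le-d$, and these slopes are symmetric about 0.
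\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
In both cases $d>0$. Suppose that $c$ is not flat. Then $r\ge1$, which excludes (ii). Let $\mu_1\ge\dots\ge\mu_{n+2}$ be the slopes of $E$. By Lemma \ref{split}, at least two of them are $\le-d$. Thus $\mu_{n+1}\le-d$ and, by symmetry, $\mu_2\ge d$. Lemma \ref{gap} gives
$$2d\le\mu_2-\mu_{n+1}\le(n-1)(2g-2),$$
which excludes (i).
\end{proof}

We recover the theorem of \cite{bm}, and hence those of \cite{b1}, \cite{b2} on rational null-geodesics:

\begin{corr}\label{rat}
A connected conformal manifold is flat if it contains an elliptic curve with $K\cdot C<0$, or a rational curve.
\end{corr}
\begin{proof}
The first case is Theorem \ref{all} with $g=1$. On a rational curve, $f^*\Lambda^2\T$ has a connection, so it is trivial. Its quotient $f^*T\M$ is then globally generated and receives a non-zero map from $\mathcal{O}(2)$. Hence $K\cdot C<0$, and we pass to an elliptic double cover.
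\end{proof}

\section{Conformal 3-manifolds and 4-manifolds}\label{s4}

\begin{thrm}\label{low}
Let $\M$ be a connected conformal manifold of dimension 3 or 4. If $\M$ contains a compact curve with $K\cdot C<0$, then it is conformally flat.
\end{thrm}

For $n=4$ we may suppose, after passing to covers of $\M$ and $C$ of degree at most 2, that the two families of null planes are globally distinguished. By a {\it negative density} we mean a non-zero section of $L^w\otimes\N$, where $w<0$ is even and $\N$ is a line bundle with a connection. The theorem follows at once from Propositions \ref{exist} and \ref{vanish} below.

\subsection{Existence of negative densities}
This step does not involve the curve.

\begin{prop}\label{exist}
If $n\le4$ and $c$ is not flat, then $\M$ carries a negative density.
\end{prop}
\begin{proof}
Locally $T\M=S^2\Sigma\otimes L$ if $n=3$, and $T\M=\Sigma\otimes\Sigma'\otimes L$ if $n=4$, where the spinor bundles $\Sigma,\Sigma'$ have rank 2 and trivial determinant. The sign ambiguities disappear on taking squares, so we work in $\mathrm{Pic}(\M)\otimes\Q$ and write $l$ for the class of $L$. Call a class {\it effective} if some positive multiple of it is represented by a line bundle which, after twisting by a line bundle with connection, has a non-zero section. Effective classes form a convex cone. We must show that $-l$ is effective.

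The Cotton--York tensor, or one of the two halves of the Weyl tensor, is a non-zero section of $S^4\Sigma\otimes L^{-p}$ with $p>0$. If one of the two classical invariants of this binary quartic is not identically zero, we are done. Otherwise the quartic has a triple root at every point. Then either the quartic or its Hessian is a non-zero section of $S^4\Sigma\otimes L^{-p'}$, $p'>0$, whose values are fourth powers. It defines a saturated rank one subsheaf $\lambda\subset\Sigma$. This is a line bundle, and a subbundle outside an analytic set of codimension at least 2. We ignore such sets, since sections and connections extend across them. If $a$ is the class of $\lambda$, then $4a-p'l$ is effective. It is therefore enough to find an effective class
\begin{equation}\label{goal}
-xa-yl,\qquad x,y>0.
\end{equation}

Let $\Pi\subset T\M$ be the null line $\lambda^2\otimes L$ if $n=3$, and the null plane $\lambda\otimes\Sigma'\otimes L$ if $n=4$. Let $j$ be its rank. For a local Weyl connection, the second fundamental form of $\lambda$, or equivalently of $\Pi$, is a section $\beta$ of $T^*\M\otimes\lambda^{-2}$. Two Weyl connections differ by
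$$\Gamma_YZ=\vartheta(Y)Z+\vartheta(Z)Y-c(Y,Z)\vartheta^\sharp,$$
where $\vartheta$ is a 1-form. For $Y,Z\in\Pi$ this vector lies in $\Pi$. Hence $\chi:=\beta|_\Pi$ is a well-defined global section of $\Pi^*\otimes\lambda^{-2}$.

\smallskip
{\it Claim: if $\chi=0$, then $-2a-l$ is effective.} The tensor $\Gamma$ leaves $\beta$ unchanged iff $\vartheta^\sharp\in\Pi$. Indeed, suppose that $\Gamma_YZ\in\Pi$ for all $Y$ and all $Z\in\Pi$. Taking $Y\in Z^\perp\smallsetminus\Pi$ gives $\vartheta(Z)=0$, and taking $Y\notin Z^\perp$ then gives $\vartheta^\sharp\in\Pi$. The converse is clear. By a dimension count, the changes of $\beta$ fill out $(T\M/\Pi)^*\otimes\lambda^{-2}$.

So, if $\chi=0$, there are local Weyl connections preserving $\Pi$, and any two of them differ by a $\Gamma$ with $\vartheta^\sharp\in\Pi$. Such a $\Gamma_Y$ has trace $(j-1)\vartheta(Y)$ on $\Pi$, and acts on $L$ by $\vartheta(Y)$. The induced connections on $\det\Pi\otimes L^{1-j}=\lambda^2\otimes L$ therefore agree, which proves the claim.

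\smallskip
We may now assume $\chi\ne0$. If $n=3$, then $\chi$ is a section of $\lambda^{-4}\otimes L^{-1}$, and we have (\ref{goal}). If $n=4$, it is a section of $\Sigma'\otimes\lambda^{-3}\otimes L^{-1}$. It then defines a line $\lambda'\subset\Sigma'$, of class $a'$, and
$$\alpha:=a'-3a-l$$
is effective. Consider the analogous section $\chi'$ of $\Sigma\otimes\lambda'^{-3}\otimes L^{-1}$. If $\chi'=0$, the claim shows that $-2a'-l$ is effective, and adding $2\alpha$ gives $-6a-3l$. If $\chi'\ne0$, then either $\chi'$ takes its values in $\lambda$, or it has a non-zero image in $\Sigma/\lambda=\lambda^{-1}$. One of the classes $\pm a-3a'-l$ is thus effective, and adding $3\alpha$ gives $(-9\pm1)a-4l$. In each case we have (\ref{goal}).
\end{proof}

\subsection{Vanishing of negative densities}

\begin{prop}\label{vanish}
If $n\le4$, $c$ is not flat and $K\cdot C<0$, then $\M$ carries no negative density.
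\end{prop}
\begin{proof}
Let $s$ be a non-zero section of $L^w\otimes\N$ as above. This line bundle has degree $wd<0$ on $C$. By Lemma \ref{split}, either $r=1$, or $n=4$ and $r=2$.

\smallskip
{\noindent\bf The case $r=1$.} Let $N^*$ be the kernel of $f^*T^*\M\to K_C$. By Lemma \ref{split}(iii), it meets the line $(f^*T\M/T^+)^*$ trivially at the generic point. So $N^*$ injects, as a sheaf, into $(T^+)^*$, and its slopes are negative.

Let $k$ be the least order such that the $k$-jet of $s$ is not identically zero along $f$. This jet is a section of $f^*(S^kT^*\M\otimes L^w\otimes\N)$. If $k>0$, differentiating the vanishing $(k-1)$-jet along $C$ shows that its contraction with $df$ is zero. It is therefore a non-zero section of $S^kN^*\otimes f^*(L^w\otimes\N)$. All the slopes of this bundle are negative, a contradiction.

\smallskip
{\noindent\bf The case $n=4$, $r=2$.} The slopes of $E$ are $\pm v_1,\pm v_2,\pm d$, with $v_1\ge v_2\ge d$. The bundle $F:=E^{\ge d}=E^{>-d}$ is maximal isotropic, and $H=F\cap\ell^\perp$ has rank 2. The second fundamental form of $F$ is the skew form $\sigma(y,z)=\langle\nb y,z\rangle$.

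\smallskip
{\it Step 1: $\sigma$ is not identically zero on $H$.} By Lemma \ref{frame}, $F$ locally has isotropic complements containing $\ell$. Each of them defines, by projection, a connection on $F$. Two such complements differ by an element $\eta\in\Lambda^2F$ that annihilates $\ell$, that is, by $\eta\in\Lambda^2H$. The two connections on $\det F$ then differ by a multiple of $\sigma(\eta)$. If $\sigma|_H$ were zero, $\det F$ would have a global connection, whereas its degree is $v_1+v_2+d>0$.

\smallskip
Take a disc in $C$, with coordinate $t$, on which $\sigma|_H$ does not vanish. Over it, choose a frame $u(t)=(e_0,e_1,e_2,e_1',e_2',e_\infty)$ as in Lemma \ref{frame}, of levels $-d,v_1,v_2,-v_1,-v_2,d$, with $e_i'$ dual to $e_i$. These levels grade $\g=\Lambda^2\C^6$ and its tensor powers. In the frame $u$, the grading splits the Harder--Narasimhan filtrations of the tensor powers of $\Lambda^2E$. The subalgebra $\p$ is graded, and $\g/\p$ has the basis $e_\infty\wedge e_i$, $e_\infty\wedge e_i'$, of levels $d+v_i$ and $d-v_i$.

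View $u$ as a curve in $\G$. Its velocity is $\theta(t)^\#$, where $\theta(t)$ is the connection matrix. Let $\zeta(t)$ be the component of $\theta(t)$ of the lowest possible level, $-v_1-v_2$. It is a combination of $e_1'\wedge e_2'$ and, when $v_2=d$, of some $e_0\wedge e_i'$. The coefficient of $e_1'\wedge e_2'$ is non-zero by Step 1. Hence $\zeta(t)\in\p$, and it acts on $\g/\p$ as a non-zero multiple of $e_1'\wedge e_2'$.

Differentiating with the pull-back of the connection of $\N$, we put
$$J_t(\xi_1\otimes\dots\otimes\xi_k):=(\xi_1^\#\cdots\xi_k^\#s)(u(t)).$$
This is the expression of $\mathbb{D}^ks$ in the frame $u$. Since $f^*\mathbb{D}^ks$ is a homomorphism from $(\Lambda^2E)^{\otimes k}$ to a line bundle of degree $wd$, the form $J_t$ vanishes on tensors of level $>wd$. The levels form a discrete set and $s\neq0$. So there is a greatest level
\begin{equation}\label{m}
m\le wd<0
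\end{equation}
on which $J_t$ is not zero for all $t$. Let $k$ be the least length of a tensor of level $m$ on which this happens. Let $P_t$ be the linear form on $\g^{\otimes k}$ which equals $J_t$ in level $m$ and vanishes in the other levels.

\smallskip
{\it Step 2: $P_t$ is a polynomial on $\g/\p$.} Exchange two adjacent factors in a product $\eta$ of length $k$ and level $m$. By (\ref{comm}) and the Leibniz rule, $J_t(\eta)$ changes by a sum of terms $J_t(\eta')$ with $\eta'$ shorter than $\eta$. These arise from the bracket of $\g$, from derivatives $\mathbb{D}^i\kappa$, and from derivatives $\mathbb{D}^i\Phi$ of the curvature $\Phi$ of $\N$.

Along $f$, the field $\mathbb{D}^i\kappa$ is a homomorphism $(\Lambda^2E)^{\otimes(i+2)}\to\Lambda^2E$, so it does not lower levels. Similarly, $\mathbb{D}^i\Phi$ is a homomorphism to $\mathcal{O}_C$, so it vanishes in positive levels. Every $\eta'$ that occurs therefore has level $\ge m$, and $J_t(\eta')=0$ by the choice of $m$ and $k$. Thus $P_t$ is symmetric.

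If one factor $\xi$ of $\eta$ lies in $\p$, move it to the last place. Then $\xi^\#s$ is a constant multiple of $s$, and this multiple is zero unless $\xi$ has level 0. We are left with a shorter tensor of level $m$, so $P_t(\eta)=0$.

\smallskip
{\it Step 3: $P_t$ is invariant under $\zeta(t)$.} Let $\eta$ have length $k$ and level $m+v_1+v_2$. Then $J_t(\eta)=0$ for all $t$, and differentiating in $t$ gives $J_t(\theta(t)\otimes\eta)=0$. The components of $\theta(t)$ other than $\zeta=\zeta(t)$ contribute tensors of level $>m$. Hence $J_t(\zeta\otimes\eta)=0$. Since $\zeta\in\p$ and $\zeta^\#s=0$, we can commute $\zeta^\#$ to the right by (\ref{comm}), and we obtain $J_t(\mathrm{ad}_\zeta\eta)=0$. So $P_t\circ\mathrm{ad}_\zeta=0$.

\smallskip
Let $x_i,y_i$ be the coordinates on $\g/\p$ dual to $e_\infty\wedge e_i$, $e_\infty\wedge e_i'$. Step 3 says that $P_t$ is annihilated by $x_1\partial_{y_2}-x_2\partial_{y_1}$. The kernel of this derivation is $\C[x_1,x_2,x_1y_1+x_2y_2]$. The three generators are supported in the levels $d+v_1$, $d+v_2$ and $2d$, all positive. As $P_t\neq0$ for some $t$, we get $m\ge0$, contradicting (\ref{m}).
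\end{proof}

This completes the proof of Theorem \ref{low}.

\section{Examples}\label{s5}
\subsection{Curves of degree zero}
Let $v$ be the linear coordinate on an elliptic curve. On its product with $\C^2$, resp. $\C^3$, consider the plane-fronted waves
$$2\,du\,dv+dx^2+x^3du^2,\qquad 2\,du\,dv+2\,dx\,dy+x^2du^2.$$
The first has non-zero Cotton--York tensor. The curvature of the second is a non-zero multiple of $(du\wedge dx)^2$, so it is self-dual, for a suitable orientation, and not conformally flat. In both cases $K$ is trivial and the $v$-lines are elliptic null-geodesics. Their ramified covers give curves of every genus $g\geq1$ with $K\cdot C=0$. Hence the inequality in Theorem \ref{low} cannot be weakened. Adding flat factors to the second metric shows that Theorem \ref{all}(i) is optimal for $g=1$ in every dimension.

\subsection{Curves of negative degree in non-flat manifolds}

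\begin{thrm}\label{ex}
Let $k\ge2$ be even, let $n\ge4k+2$, and let $C$ be a compact Riemann surface of genus $g\ge5$. Then $C$ embeds in a connected conformal $n$-manifold, which is not conformally flat, with
$$K\cdot C=-nd<0,\qquad d=(k-1)(g-2)-2.$$
\end{thrm}

For $k=2$ this covers all $n\ge10$. For the largest admissible $k$, the degree is asymptotic to $-n^2g/4$ as $n,g\to\infty$.

The rest of the section proves the theorem. We first embed $C$ in a flat manifold $\M_0$. We then show that $\M_0$ carries enough functions near $C$ to deform its conformal structure. They are obtained from an auxiliary manifold in which $C$ has negative normal bundle.

We use the following construction twice. Suppose that a compact curve $C$ in a complex manifold is nowhere tangent to a holomorphic foliation $\mathcal{F}$ by curves. Choose a $C^\infty$ submanifold of real codimension 2 which contains $C$ and is transverse to $\mathcal{F}$. The local first integrals make it a complex manifold, which we call the {\it leaf space} along $C$. Its functions near $C$ are the first integrals of $\mathcal{F}$ near $C$. The normal bundle of $C$ in it is the original normal bundle divided by $T\mathcal{F}$.

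\subsection{The flat manifold}
Choose line bundles $\Theta,B,B_1$ on $C$ with
$$\Theta^2=K_C,\qquad B^2=K_C(-p_1-p_2),\qquad B_1=B(-\Delta),$$
where $p_1,p_2\in C$ and $\Delta$ is effective of degree $g-3$. Their degrees are $g-1$, $g-2$ and $1$. By Serre duality there is a non-zero class $e\in H^1(B^2)$. The inclusion $B_1^2\subset B^2$ induces a surjection on $H^1$, so $e$ lifts to a class $e_1\in H^1(B_1^2)$. Consider the non-split extensions
$$0\to\Theta\to S\to\Theta^{-1}\to0,\quad 0\to B\to U\to B^{-1}\to0,\quad 0\to B_1\to U_1\to B_1^{-1}\to0,$$
the last two having classes $e$ and $e_1$. They are indecomposable, since the subbundles have positive degree. By Weil's theorem they carry connections, which we take to preserve the determinants. The second fundamental form $\Theta\to\Theta^{-1}\otimes K_C$ is non-zero, hence an isomorphism.

The bundle $E':=S^kU\otimes U_1$ is symplectic. It is filtered with quotients $E'_j=B^{2j-k}\otimes U_1$ for $0\le j\le k$, where $E'_k$ is a subbundle and $E'_0$ a quotient.

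\begin{lem}
The line subbundle $\ell':=B^{-k}\otimes B_1$ of $E'_0$ lifts to $E'$.
\end{lem}
\begin{proof}
The successive obstructions lie in $H^1(B^{2j}\otimes B_1^{-1}\otimes U_1)$, $j\ge1$. For $j=1$, the obstruction is a multiple of the image of $e$ under the first map of
$$0\to B^2\to B^2\otimes B_1^{-1}\otimes U_1\to\mathcal{O}(2\Delta)\to0.$$
This image is zero, because $e$ is the coboundary of the canonical section of $\mathcal{O}(2\Delta)$. For $j\ge2$ the group vanishes, since the bundle is an extension of line bundles of degrees at least $4g-10>2g-2$.
\end{proof}

Now put
$$E:=(S\otimes E')\oplus\mathcal{O}^{\,n-4k-2},\qquad \ell:=\Theta\otimes\ell'.$$
Then $E$ is an orthogonal bundle of rank $n+2$ with a connection, and $\ell$ is a null line subbundle of degree $-d$. We filter $E$ by assigning level $j$ to $\Theta\otimes E'_j$, level $j-1$ to $\Theta^{-1}\otimes E'_j$, and level $(k-1)/2$ to the trivial summand. This filtration has the following properties.
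\begin{enumerate}
\item It is self-dual, level $q$ being paired with level $k-1-q$. The connection lowers levels by at most 1.
\item The line $\ell$ has level exactly 0 at each point. The level $-1$ part of its second fundamental form vanishes nowhere, and spans $\Theta^{-1}\otimes\ell'$.
\item Put $b:=2g-2$, and define the {\it excess} of a line bundle $A$ in level $q$ to be $\deg A+d-bq$. The graded pieces of $E$ are successive extensions of line bundles of negative excess, apart from $\ell$ and $\Theta^{-1}\otimes\ell'$, whose excess is 0.
\end{enumerate}
For (3), the factors $\Theta^{\pm1}\otimes B^{2j-k}\otimes B_1$ have excess $-2j$, the factors $\Theta^{\pm1}\otimes B^{2j-k}\otimes B_1^{-1}$ have excess $-2j-2$, and the trivial factors have excess $-k-1$.

The connection defines a horizontal foliation on the bundle of quadrics $\mathcal{Q}\subset\P(E)$. By (2), the section $\P(\ell)\simeq C$ is nowhere tangent to it. Let $\M_0$ be the leaf space along this section. Parallel frames give charts of $\M_0$ with values in the standard quadric, so $\M_0$ has a flat conformal structure $c_0$, with $L|_C=\ell^{-1}$. In particular $K\cdot C=-nd$. Sections of $L^w$ near $C$ are the functions on the null cone of $E$, near $\ell\smallsetminus0$, that are homogeneous of degree $w$ and constant along horizontal curves.

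\subsection{Functions near the curve}

\begin{prop}\label{fun}
On a connected neighborhood of $C$ in $\M_0$ there are functions $\psi_1,\psi_2$ with $d\psi_1\wedge d\psi_2\not\equiv0$, and a non-zero section $\rho$ of $L^2$.
\end{prop}
\begin{proof}
Choose $\Lambda$ with $\Lambda^d=\ell$, so that $\deg\Lambda=-1$. Cover $C$ by discs with frames as in Lemma \ref{frame} (levels being shifted by $(k-1)/2$), such that $e_0$ is the $d$-th power of a frame of $\Lambda$. Let $q_i$ be the level of $e_i$; the numbers $bq_i$ are integers. We write null vectors $\sum x_ie_i$ near $\ell\smallsetminus0$ in the form
\begin{equation}\label{chart}
x_i=\ve^{\,d-bq_i}z_i,\qquad z_0=1,\quad z_\infty=-\tfrac12\sum_{1\le i,j\le n}\langle e_i,e_j\rangle z_iz_j.
\end{equation}
A change of frame reads $x_i'=\sum a_{ij}(t)x_j$, where $a_{ij}=0$ if $q_j>q_i$, and $a_{i0}=0$ if $i\ne0$. It becomes
$$\ve'=\ve\,G^{1/d},\qquad z_i'=G^{bq_i/d-1}\sum_ja_{ij}\ve^{b(q_i-q_j)}z_j,\qquad G:=\sum_ja_{0j}\ve^{-bq_j}z_j.$$
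The root is chosen so that $G^{1/d}$ is the transition function of $\Lambda$ at $z_1=\dots=z_n=0$. No negative power of $\ve$ occurs. The charts $(t,\ve,z_1,\dots,z_n)$ therefore glue to a germ of manifold $Z$ along $C=\{\ve=z_1=\dots=z_n=0\}$. The normal bundle of $C$ in $Z$ is
$$\Lambda\oplus\bigoplus_qN_q,\qquad N_q:=\gr^q(\ell^\perp/\ell)\otimes\ell^{-1}\otimes\Lambda^{bq}.$$
Twisting by $\ell^{-1}\otimes\Lambda^{bq}$ turns the excess into the degree.

Horizontal curves satisfy $\dot x_i=-\sum\theta_{ij}x_j$, where $\theta_{ij}=0$ if $q_j>q_i+1$. Put $h:=\sum_j\theta_{0j}\ve^{b(1-q_j)}z_j$, which is holomorphic on the chart. After multiplication by $\ve^b$, the horizontal vector field becomes
$$\ve^b\partial_t-\frac{h}{d}\,\ve\,\partial_\ve+\sum_{i=1}^n\Big(\Big(1-\frac{bq_i}{d}\Big)hz_i-\sum_j\theta_{ij}\ve^{b(1+q_i-q_j)}z_j\Big)\partial_{z_i}.$$
This field is holomorphic, and along $C$ it equals $-\sum_{q_i=-1}\theta_{i0}\partial_{z_i}$. By (2) it defines a regular foliation near $C$, nowhere tangent to $C$. Its direction along $C$ is the line of $N_{-1}$ that comes from $\Theta^{-1}\otimes\ell'$.

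Let $W$ be the leaf space along $C$, and let $N$ be the normal bundle of $C$ in $W$. Both factors of excess 0 have now been divided out, so $N^*$ is ample by (3). We apply Grauert's theorem \cite[\S\S3--4]{gr}: a compact submanifold with ample conormal bundle has a neighborhood on which $H^1(I^\nu)=0$ for all large $\nu$, where $I$ is its ideal sheaf. Consequently, for large $\nu$, every section of $S^\nu N^*=I^\nu/I^{\nu+1}$ is the leading term of a first integral on $Z$.

The circle acts on $Z$ by $(t,\ve,z_i)\mapsto(t,\tau\ve,\tau^{bq_i}z_i)$. This lifts scalar multiplication by $\tau^d$ on the null cone, so it preserves the foliation. If the prescribed leading term is homogeneous of degree $m$ for this action, averaging makes the first integral homogeneous of degree $m$ too. Its Taylor series then shows that it has the form $\ve^m\psi(t,x_1/x_0,\dots,x_n/x_0)$, with $\psi$ holomorphic near $x_i/x_0=0$. For $m=0$ we obtain a function on $\M_0$ near $C$. For $m=2d$ we obtain a section of $L^2$.

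The summand $N_0$ has rank 3, and the circle acts trivially on it. For large $\nu$, the bundles $S^\nu N_0^*$ and $\Lambda^{-2d}\otimes S^\nu N_0^*$ are globally generated. Take two sections of the first whose values at some point are the $\nu$-th powers of independent linear forms, and a non-zero section of the second. They are the leading terms of the required $\psi_1,\psi_2$ and $\rho$.
\end{proof}

\subsection{The deformation}
Let $\M$ be a connected neighborhood of $C$, relatively compact in that of Proposition \ref{fun}. Choose $o\in\M$ at which $\rho\,d\psi_1\wedge d\psi_2\ne0$. For small $\delta\ne0$, the tensor
$$c:=c_0+\delta\,\rho\,\big(\psi_2-\psi_2(o)\big)^2\,d\psi_1^2$$
is a conformal structure on $\M$. Trivialize $L$ near $o$ so that $c_0$ becomes a flat metric. Then $c$ agrees with $c_0$ to first order at $o$, and its curvature $R$ at $o$ is a non-zero multiple of $(d\psi_1\wedge d\psi_2)^2$.

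Since $n\ge4$, the null planes span $\Lambda^2T_o\M$. Hence $R(Y,Y',Y,Y')\ne0$ for some basis $Y,Y'$ of a null plane. Only the Weyl tensor contributes to this number, so $c$ is not flat. As $K\cdot C=-nd$, Theorem \ref{ex} is proved. \qed

\obs By Corollary \ref{rat}, these manifolds contain no rational curve, and no elliptic curve of negative canonical degree.

\begin{thebibliography}{99}
\bibitem{at} M. F. Atiyah, {\it Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. {\bf 85} (1957), 181--207.
\bibitem{beg} T. N. Bailey, M. G. Eastwood, A. R. Gover, {\it Thomas's structure bundle for conformal, projective and related structures}, Rocky Mountain J. Math. {\bf 24} (1994), 1191--1217.
\bibitem{b1} F. A. Belgun, {\it On the Weyl tensor of a self-dual complex 4-manifold}, Trans. Amer. Math. Soc. {\bf 356} (2004), 853--880.
\bibitem{b2} F. A. Belgun, {\it Null-geodesics in complex conformal manifolds and the LeBrun correspondence}, J. Reine Angew. Math. {\bf 536} (2001), 43--63; arXiv:math/0002225.
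\bibitem{bm} I. Biswas, B. McKay, {\it Holomorphic Cartan geometries and rational curves}, Complex Manifolds {\bf 3} (2016), 145--168; arXiv:1005.1472.
\bibitem{cs} A. \v Cap, J. Slov\'ak, {\it Parabolic Geometries I}, Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.
\bibitem{gr} H. Grauert, {\it \"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. {\bf 146} (1962), 331--368.
\bibitem{hm} J.-M. Hwang, N. Mok, {\it Uniruled projective manifolds with irreducible reductive $G$-structures}, J. Reine Angew. Math. {\bf 490} (1997), 55--64.
\bibitem{jr} P. Jahnke, I. Radloff, {\it Projective manifolds modeled after hyperquadrics}, arXiv:1502.07843.
\bibitem{laz} R. Lazarsfeld, {\it Positivity in Algebraic Geometry II}, Springer, 2004.
\bibitem{mk} B. McKay, {\it Holomorphic parabolic geometries on smooth projective varieties}, arXiv:2507.15691.
\bibitem{mori} S. Mori, {\it Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. {\bf 116} (1982), 133--176.
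\bibitem{ye} Y.-G. Ye, {\it Extremal rays and null geodesics on a complex conformal manifold}, Internat. J. Math. {\bf 5} (1994), 141--168.
\end{thebibliography}
\end{document}
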